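\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,enumitem,pifont}
\usepackage{natbib}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\ii{\textrm i}
\def\ee{\textrm e}
\def\eps{\varepsilon}
\def\sgn{\operatorname{sgn}}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}
\newcommand{\bal}{{\boldsymbol\alpha}}

\title{On foliations and the relativity principle in quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bohmian mechanics can be made Lorentz invariant by guiding the particles along a foliation of space-time that obeys an invariant law. Struyve has argued that some of these models even satisfy the relativity principle for isolated subsystems, so that a stricter criterion seems needed to deny them substantive Lorentz invariance. We show that the principle itself excludes them, whatever the law for the foliation. We exhibit two non-interacting pairs of Dirac particles, of length $L$ and at distance $D$, such that boosting one pair with rapidity $\eta$ gives worldlines that no foliation generates, even approximately. This happens once $L\sinh(\eta/2)$ exceeds $D$, and the threshold is asymptotically sharp. We then drop the guidance equation and prove that the principle fails in every theory of causal worldlines that is in quantum equilibrium along some foliation, which may be random and may depend on the wave function. This strengthens the theorem that quantum equilibrium cannot hold in all Lorentz frames. Both results use only free, normalizable, positive-energy wave functions.
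\end{abstract}

\section{Introduction}
In Bohmian mechanics, the velocity of a particle depends on where the other particles are at the same time. The usual relativistic extensions supply the required notion of simultaneity through a foliation of space-time into space-like hypersurfaces \citep{duerr99}. The foliation can obey a covariant differential equation \citep{duerr99,tumulka07}, be determined by the wave function \citep{duerr14}, be random \citep{drezet19}, or be left free \citep{galvan15}. In each case the theory can be formulated in a Lorentz-invariant way. But so can Newtonian mechanics, and one would like to know whether the invariance is more than formal.

\citet{struyve24} examined this question using two criteria: the absence of absolute objects in the sense of \citet{anderson67}, and a relativity principle for isolated subsystems, modeled on Galileo's ship \citep{brown95,budden97,greaves14}. Of the four models with a foliation that he considered, he found that two violate the relativity principle and that two satisfy both criteria. The argument for the latter two is that their foliation is flexible enough to be transformed along with the subsystem. Since the foliation does the same work in all four models, he suggested that the criteria may be too weak.

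We will show that the relativity principle is already strong enough. The pieces of foliation carried by two subsystems need not fit together, even when the subsystems are far apart. There are two main results.

Theorem \ref{thm1} states that the Bohmian guidance equation violates the principle, regardless of how the foliation is chosen. It reverses the verdict on the two models just mentioned. It also covers every other law for the foliation, including laws that involve the particles. Proposition \ref{prop1} shows that its range of boosts is asymptotically optimal.

Theorem \ref{thm2} assumes no equation of motion. It states that the principle is incompatible with causal worldlines that have the Born distribution on the leaves of some foliation. \citet{berndl96} proved that this distribution cannot hold in \emph{all} Lorentz frames, and the foliation models were designed to require it along just one foliation. According to Theorem \ref{thm2}, the relativity principle does not permit even that.

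The geometry behind both results goes back to the closed loop formed by two superluminal signals \citep{tolman17}. The closest earlier use of it in quantum theory is the double Bell experiment of \citet{percival98,percival99}, in which two Bell experiments in relative motion are linked into a causal loop. Related arguments against covariant hidden variables were given by \citet{hardy92} and \citet{gisin11}, and \citet{rutzinger26} has recently extended the latter to stochastic causal models. These arguments involve measurement settings and a ban on backward causation. They do not decide the present question, since models with a foliation accept backward influences in some frames, and since the transformed history might be explained by an entirely different foliation. The main task below is to exclude that possibility. No settings, detectors or external fields will be used.

The paper is organized as follows. Section \ref{rp} states the relativity principle. Section \ref{pairs} introduces the subsystems, which are slowly moving entangled pairs. Section \ref{bm} treats the Bohmian models and Section \ref{eq} treats general theories in quantum equilibrium. Section \ref{con} contains the conclusions.

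\section{The relativity principle for subsystems}\label{rp}
We work in the setting of \citet{struyve24}, with $\hbar=c=1$. There are $N$ non-interacting Dirac particles, which we take to have mass $m>0$. Their wave function $\Psi(x_1,\dots,x_N)$ satisfies the free Dirac equation in each space-time argument and is not required to be anti-symmetric. Worldlines are inextendible causal curves. So in any Lorentz frame they are given by functions ${\bf X}_k(t)$ with speed at most one. Coordinates are denoted by $(t,x^1,x^2,x^3)$ and the unit vectors along the spatial axes by ${\bf e}_1,{\bf e}_2,{\bf e}_3$.

By a \emph{foliation} we mean the family of level sets of a continuous function $T$ that increases strictly along future-directed causal curves, where each level set is a Cauchy surface. In any frame, a leaf is a graph $t=h({\bf x})$ with $|\nabla h|\leqslant 1$. Kinks are allowed.

A subsystem is \emph{isolated} if $\Psi=\psi_s\otimes\psi_e$, where $s$ and $e$ refer to system and environment. As there are no interactions, this isolation is exact. It is the notion that Struyve uses in assessing the models. In our examples the subsystems will in addition be as far apart as one likes.

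\medskip
\noindent\emph{Relativity principle.} Suppose the theory allows the wave function $\psi_s\otimes\psi_e$ with worldlines $(X_s,X_e)$, and let $g$ be a proper orthochronous Poincar\'e transformation, acting on wave functions by $U_g$. Then the theory allows, at least approximately, the wave function $U_g\psi_s\otimes\psi_e$ with worldlines $(gX_s,X_e)$. In the statistical version of the principle, the same is required of the allowed probability distributions over worldlines.
\medskip

Any further variables, such as a foliation, may be chosen anew after the transformation. This makes the principle easier to satisfy than if they had to be transformed in a prescribed way. The meaning of ``approximately'' is fixed at the end of the next section.

\section{Slow entangled pairs}\label{pairs}
Each subsystem will consist of two particles, in slow wave packets near the points ${\bf r}_1=-\frac L2{\bf e}_1$ and ${\bf r}_2=\frac L2{\bf e}_1$. Choose a unit of time $t_*$ and put
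\be
\ell=\sqrt{t_*/m},\qquad \eps=\ell/t_*,\qquad s_k=t_k/t_*,\qquad {\bf q}_k=({\bf x}_k-{\bf r}_k)/\ell .
\en
The third component of ${\bf q}_k$ is written $z_k$. We will take $t_*$ proportional to $L$, so that $\eps\to0$ as $L\to\infty$ at fixed mass. This kind of limit was considered by \citet{bell87} and \citet{berndl96}.

Let $f$ be a normalized Schwartz function on ${\mathbb R}^6$. It determines a solution of the free two-time Schr\"odinger equation,
\be
\phi(s_1,{\bf q}_1,s_2,{\bf q}_2)=\int\frac{d^3p_1d^3p_2}{(2\pi)^3}\,f({\bf p}_1,{\bf p}_2)\,\ee^{\ii\sum_k({\bf p}_k\cdot{\bf q}_k-p_k^2s_k/2)},
\en
and a normalized positive-energy solution of the two Dirac equations,
\be
\psi=\frac{\ee^{-\ii m(t_1+t_2)}}{\ell^3}\int\frac{d^3p_1d^3p_2}{(2\pi)^3}\,f({\bf p}_1,{\bf p}_2)\,u(\eps{\bf p}_1)\otimes u(\eps{\bf p}_2)\,\ee^{\ii\sum_k({\bf p}_k\cdot{\bf q}_k-\omega(p_k)s_k)}.
\label{psi}
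\en
Here, in the Dirac representation and with $\chi=(1,0,0,0)^T$ and $E=\sqrt{1+p^2}$,
\be
u({\bf p})=\frac{E+1+\bal\cdot{\bf p}}{\sqrt{2E(E+1)}}\,\chi,\qquad \omega(p)=\frac{\sqrt{1+\eps^2p^2}-1}{\eps^2}.
\en
The slope of a hypersurface enters the Dirac densities and currents through matrices $W_k=1-\bal_k\cdot{\bf w}_k$ with $|{\bf w}_k|\leqslant1$. For slow packets, it drops out at leading order.

\begin{lemma}\label{slow}
As $\eps\to0$, uniformly in ${\bf q}_k$, in $|{\bf w}_k|\leqslant1$ and in bounded $s_k$,
\begin{align}
\ell^6\,\psi^\dagger W_1W_2\psi&=|\phi|^2+O(\eps),\label{dens}\\
\ell^6\,\psi^\dagger\bal_1W_2\psi&=\eps\left[{\rm Im}(\phi^*\nabla_1\phi)+{\rm Re}(\phi^*\nabla_1\phi)\times{\bf e}_3\right]+O(\eps^2),\label{curr}
\end{align}
and likewise with the particles exchanged. The gradients are with respect to ${\bf q}_k$.
\end{lemma}

\begin{proof}
We have $|\omega(p)-p^2/2|\leqslant\eps^2p^4/8$, and $u({\bf p})$ differs from $\chi+\frac12\bal\cdot{\bf p}\,\chi$ by at most a constant times $p^2$. Since $f$ is a Schwartz function, these estimates can be integrated:
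\[
\ell^3\ee^{\ii m(t_1+t_2)}\psi=\Big[1-\frac{\ii\eps}2(\bal_1\cdot\nabla_1+\bal_2\cdot\nabla_2)\Big]\phi\;\chi\otimes\chi+O(\eps^2).
\]
Now use $\chi^\dagger\alpha^a\chi=0$ and $\chi^\dagger\alpha^a\alpha^b\chi=\delta^{ab}+\ii\epsilon^{ab3}$. The first identity gives $\chi^\dagger W_k\chi=1$, hence \eqref{dens}. It also removes the zeroth-order term and the term with $\nabla_2$ from \eqref{curr}. By the second identity, the remaining first-order term is $\eps\,{\rm Re}[-\ii\phi^*(\delta^{ab}+\ii\epsilon^{ab3})\partial_{1,b}\phi]$, as claimed.
\end{proof}

If a pair has wave function $U_g\psi$, its \emph{own coordinates} are those obtained by undoing $g$. Two histories of a pair are \emph{$\delta$-close} if, in these coordinates, the positions of each particle differ by at most $\delta\ell$ for all $|t|\leqslant3L$. Errors are thus measured on the scale on which the wave function varies. In both theorems, $\delta$ will be independent of the distance between the subsystems, so that the discrepancy cannot be removed by moving them apart.

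\section{Bohmian models with a foliation}\label{bm}
\subsection{Dynamics}
In any Lorentz frame, the guidance equation of \citet{duerr99} for a given foliation reads
\be
\frac{d{\bf X}_k}{dt}=\frac{\Psi^\dagger\bal_k\prod_{j\neq k}W_j\,\Psi}{\Psi^\dagger\prod_{j\neq k}W_j\,\Psi},\qquad W_j=1-\bal_j\cdot\nabla h({\bf X}_j).
\label{guid}
\en
The right-hand side is evaluated at the crossings of the worldlines with the leaf $t=h({\bf x})$ through $X_k(t)$. We only require the equation to hold at almost all times. In the numbering of \citet{struyve24}, with $n$ the unit normal to the leaves, the four laws for the foliation are:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\partial_\mu n_\nu=0$;
\item $\partial_\mu n_\nu-\partial_\nu n_\mu=0$;
\item no restriction on the foliation;
\item the foliation is a covariant function of $\Psi$.
\end{enumerate}
His models (v) and (vi) use surfaces that need not form a foliation. We will make no assumption about the law.

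For a product wave function, \eqref{guid} reduces to the corresponding equation for each factor. The subsystems then have only the foliation in common. We say that a foliation \emph{$\delta$-generates} the worldlines of a pair if there are $\delta$-close worldlines which, in the pair's own coordinates and for $|t|\leqslant L$, satisfy the two-particle equation \eqref{guid} for that foliation up to an error $\delta\eps$.

\subsection{Violation of the relativity principle}
Take $t_*=L$, and let $\psi$ be the wave function \eqref{psi} that corresponds to
\be
\phi\propto\phi_+\otimes\phi_++\tfrac12\,\phi_-\otimes\phi_-,\qquad
\phi_\pm(s,{\bf q})=G\big(s,{\bf q}\mp\tfrac{s}{10}{\bf e}_3\big)\,\ee^{\pm\ii z/10-\ii s/200},
\label{state}
\en
where
\[
G(s,{\bf q})=(1+\ii s/\lambda^2)^{-3/2}\exp\Big[-\frac{q^2}{2(\lambda^2+\ii s)}\Big]
\]
is a Gaussian packet of large width $\lambda$. The system is a pair with wave function $\psi$. The environment is a second such pair, displaced by $D{\bf e}_2$.

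Fix $R\geqslant1$. A solution of \eqref{guid} is called \emph{centered} if for each pair, in its own coordinates, both particles have $|{\bf q}_k|\leqslant R\lambda$ on the leaf through $(0,{\bf r}_1)$. This merely says that the particles start inside their packets. By \eqref{dens}, the quantum equilibrium probability of this condition is as close to one as we like if $R$, and then $L$, are large.

Let $B_\eta$ be the boost along the 1-axis with rapidity $\eta$, and $\Theta$ the half-turn about the 2-axis. Neither changes $x^2$, so neither changes the separation of the pairs in that direction.

\begin{theorem}\label{thm1}
Let $0<\kappa<1/4$ and $R\geqslant1$. There are $\lambda,\delta,L_0>0$ such that the following holds for all $L\geqslant L_0$ and all $D,\eta>0$ with
\be
D<L\left[\sinh(\eta/2)-4\kappa\cosh(\eta/2)\right].
\label{thresh}
\en
For every foliation and every centered solution for that foliation, one of the transformations $B_{\pm\eta}$, $B_{\pm\eta}\Theta$, applied to the system, gives a history in which no foliation $\delta$-generates both pairs. If the original foliation is $t={\rm const}$, then $B_\eta$ does so.
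\end{theorem}

The proof rests on the fact that the worldlines of a pair record how the foliation orders events at its two ends. \citet{galvan15} assumed without proof that worldlines fix their synchronization. We need a statement of this kind only for the state \eqref{state}, but it must be stable under perturbations.

\begin{lemma}\label{record}
For $\kappa$ and $R$ as above, there are $\lambda,\delta,L_0>0$ such that the following holds for $L\geqslant L_0$. Consider one pair in a centered solution, in its own coordinates. Let $\sigma(s)$ be the scaled time at which particle 2 crosses the leaf through particle 1 at scaled time $s$. Let $T'$ define any foliation that $\delta$-generates the pair. Then
\begin{align}
\sigma(0)\leqslant0\quad&\Longrightarrow\quad T'(-2\kappa L,{\bf r}_1)<T'(2\kappa L,{\bf r}_2),\label{right}\\
\sigma(0)\geqslant0\quad&\Longrightarrow\quad T'(-2\kappa L,{\bf r}_2)<T'(2\kappa L,{\bf r}_1).\label{left}
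\end{align}
\end{lemma}

\begin{proof}
Let $\delta\leqslant1/100$. Its value is fixed below and depends only on $\kappa$.

\emph{Velocities.} Let ${\mathcal K}$ be the set where $|s_k|\leqslant6$ and $|{\bf q}_k|\leqslant R\lambda+10$ for $k=1,2$. On ${\mathcal K}$, shifting the argument of $G$ by $\pm s{\bf e}_3/10$ changes $G$ by a factor $1+O(1/\lambda)$, and $\nabla G/G=O(1/\lambda)$. So $\phi$ has no zeros there for large $\lambda$, and
\[
\frac{\nabla_k\phi}{\phi}=\frac{\Phi'(z_1+z_2)}{\Phi(z_1+z_2)}\,{\bf e}_3+O(1/\lambda),\qquad \Phi(Z)=\ee^{\ii Z/10}+\tfrac12\ee^{-\ii Z/10}.
\]
By Lemma \ref{slow}, we can choose first $\lambda$ and then $L_0$ such that on ${\mathcal K}$, for any slope of the leaf, \eqref{guid} gives
\be
\left|\frac{d{\bf q}_k}{ds_k}-V\Big(\frac{z_1+z_2}5\Big){\bf e}_3\right|\leqslant\delta,\qquad V(A)=\frac{3}{10\,(5+4\cos A)}.
\label{vel}
\en
We also require $\eps(R\lambda+10)\leqslant\kappa$. Note that $1/30\leqslant V\leqslant3/10$ and $|dV/dA|\leqslant6/5$. Thus on ${\mathcal K}$ the scaled speeds are at most $1/3$, and $\dot z_k\geqslant1/50$.

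As long as both $|{\bf q}_k|\leqslant R\lambda+10$, the particles are at most $3L/2$ apart, so that $|s_1-s_2|\leqslant2$ on any leaf. On the leaf through $(0,{\bf r}_1)$ we have $|s_k|\leqslant2$. Follow the leaves from there in either direction. Until one of the $|s_k|$ reaches 6, the speed bound keeps $|{\bf q}_k|\leqslant R\lambda+3$. Hence this bound and \eqref{vel} hold on both worldlines for $|s|\leqslant4$.

Let primes refer to the $\delta$-close worldlines guided by $T'$. They satisfy $|{\bf q}'_k|\leqslant R\lambda+4$ for $|s|\leqslant3$. For $|s|\leqslant1$, the points $X_2'(s\pm2)$ are time-like to $X_1'(s)$. So $|\sigma'(s)-s|\leqslant2$, and \eqref{vel} holds for the primed particle 1 with error $2\delta$. Using the unprimed worldlines in both cases, define
\[
A(s)=\tfrac15\big[z_1(s)+z_2(\sigma(s))\big],\qquad A'(s)=\tfrac15\big[z_1(s)+z_2(\sigma'(s))\big].
\]
Then $|\dot z_1-V(A)|\leqslant\delta$ and $|\dot z_1'-V(A')|\leqslant3\delta$. Since $|z_1-z_1'|\leqslant\delta$, every interval $I\subset[-1,1]$ of length at most one has
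\be
\Big|\int_I\big[V(A)-V(A')\big]\,ds\Big|\leqslant6\delta .
\label{int}
\en

\emph{Comparison of the foliations.} Suppose that $\sigma(0)\leqslant0$ and $\sigma'(-\kappa)\geqslant\kappa$. Both functions are increasing, so $\sigma'-\sigma\geqslant\kappa$ on $J=[-\kappa,0]$. Put $\Delta=(A'-A)/2$ and $M=(A'+A)/2$. Then
\be
V(A)-V(A')=-\frac{12}{5}\,\frac{\sin M\,\sin\Delta}{(5+4\cos A)(5+4\cos A')}.
\label{diff}
\en
The bounds on $\dot z_k$ give $\kappa/500\leqslant\Delta\leqslant1$ on $J$. They also show that $M$ increases at a rate of at least $1/250$, and by at most $(2\kappa+12)/30<0.42$ in total.

Let $M_0$ be the multiple of $\pi$ nearest to the value of $M$ at the midpoint of $J$. If that value is at most $M_0$, let $I$ be the first quarter of $J$. Otherwise let $I$ be the last quarter. On $I$, the difference $M-M_0$ has a fixed sign and $\kappa/1000\leqslant|M-M_0|\leqslant2$. So \eqref{diff} has a fixed sign on $I$, and its integral has modulus at least $c\kappa^3$, with $c>0$ a numerical constant. This contradicts \eqref{int} if we fix $\delta<c\kappa^3/6$.

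Therefore $\sigma(0)\leqslant0$ implies $\sigma'(-\kappa)<\kappa$, that is, $T'(X_1'(-\kappa))<T'(X_2'(\kappa))$. The primed particles are within a distance $\kappa L$ of ${\bf r}_1$ and ${\bf r}_2$. So $(-2\kappa L,{\bf r}_1)$ is in the causal past of the first of these events, and $(2\kappa L,{\bf r}_2)$ is in the causal future of the second. This proves \eqref{right}. For \eqref{left}, suppose that $\sigma(0)\geqslant0$ and $\sigma'(\kappa)\leqslant-\kappa$. The same argument applies with $J=[0,\kappa]$ and $\Delta$ negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Call the inequality in \eqref{right} a rightward link and the one in \eqref{left} a leftward link. Each pair has at least one link, which is determined by the original solution. The half-turn reverses its direction. Suppose the environment has a rightward link. Apply $\Theta$ to the system if necessary, so that it has a leftward link, and then apply $B_\eta$.

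Assume that some $T'$ $\delta$-generates both pairs. In units of $L$, and listing the coordinates $(t,x^1,x^2)$, put
\begin{align*}
a&=(-2\kappa,-\tfrac12,D/L), & b&=(2\kappa,\tfrac12,D/L),\\
a'&=B_\eta(-2\kappa,\tfrac12,0), & b'&=B_\eta(2\kappa,-\tfrac12,0).
\end{align*}
The links state that $T'(a)<T'(b)$ and $T'(a')<T'(b')$. The vectors $a'-b$ and $a-b'$ have 2-components $\mp D/L$, and both have
\be
t\pm x^1=\ee^{\pm\eta/2}\xi,\qquad \xi=\sinh(\eta/2)-4\kappa\cosh(\eta/2).
\label{loopvec}
\en
By \eqref{thresh}, $\xi>D/L$, so both are time-like and future-directed. Hence
\[
T'(a)<T'(b)<T'(a')<T'(b')<T'(a),
\]
which is impossible. If the environment has a leftward link, the mirror image of this argument applies, with $B_{-\eta}$. For the foliation $t={\rm const}$ we have $\sigma(0)=0$, so both pairs have both links and $B_\eta$ suffices.
\end{proof}

It follows that a model based on \eqref{guid} violates the relativity principle as soon as it admits a single centered solution. Models (i)--(iii) allow the foliation $t={\rm const}$, for which solutions exist for all time for $|\Psi|^2$-almost every initial configuration \citep{teufel05}. So they admit centered solutions, as does any model with a quantum equilibrium distribution along its foliation.

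The violation requires neither small distances nor large boosts. With $\kappa=1/8$, one fixed wave function $\psi$ gives a violation at every distance $D$, for $\eta$ large enough. On the other hand, for any $\eta>0$ and any $D$, one obtains a violation by taking $4\kappa<\tanh(\eta/2)$ and $L$ large. The packets have a width of order $\lambda\sqrt{L/m}$, which for fixed $D/L$ becomes negligible compared to $D$.

\subsection{When the foliation can be transformed locally}
Struyve's argument for models (ii) and (iii) is that $n^\mu$ can be transformed in the region occupied by the subsystem. The following result determines when this is possible in model (iii), for subsystems foliated by their rest-frame hyperplanes.

\begin{proposition}\label{prop1}
Consider two rods of rest length $L$, parallel to the 1-axis, with their centers at $0$ and $D{\bf e}_2$ at time zero, and with relative rapidity $\eta>0$ along the 1-axis. There is a foliation that agrees near each rod with the simultaneity hyperplanes of that rod if and only if $D>L\sinh(\eta/2)$. In that case it can be chosen smooth, with agreement on tubes of constant thickness around the rods.
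\end{proposition}

\begin{proof}
For necessity, put $\kappa=0$ in \eqref{loopvec}. Such a foliation has $T(a)=T(b)$ and $T(a')=T(b')$. If $D\leqslant L\sinh(\eta/2)$, then $a'-b$ and $a-b'$ are causal and future-directed, which is a contradiction.

For sufficiency, use the frame in which the rods have rapidities $\pm\theta$, with $\theta=\eta/2$. Choose $\rho>0$ and $\tanh\theta<\nu'<\nu<1$ such that $(L+4\rho)\sinh\theta<\nu'(D-4\rho)$. Let $S$ be the union of two tubes, each given in the rest coordinates of its rod by $|x^1|\leqslant L/2+2\rho$ and transverse distance at most $2\rho$. On each tube, let $T_0$ be the time in these coordinates. Let $C$ be the widened future cone $\{v:v^0\geqslant\nu|{\bf v}|\}$. We claim that there is a $c>0$ with
\be
T_0(p')-T_0(p)\geqslant c\,v^0\quad\text{whenever }p,p'\in S\text{ and }v=p'-p\in C.
\label{steep}
\en
Within one tube, the left-hand side is at least $(\cosh\theta-\nu^{-1}\sinh\theta)v^0$, and this coefficient is positive. For different tubes, write $v=yu+\zeta$, where $y=T_0(p')-T_0(p)$ and $u$ is the four-velocity of the tube containing $p'$. Then $\zeta$ joins points of the two tubes with equal $T_0$, so
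\[
|\zeta^0|\leqslant(L+4\rho)\sinh\theta\leqslant\nu'|{\boldsymbol\zeta}| .
\]
The condition $v\in C$ now gives $y\cosh\theta+|y|\sinh\theta\geqslant(\nu-\nu')|{\boldsymbol\zeta}|>0$. Hence $y>0$ and $v^0\leqslant y[\cosh\theta+\ee^\theta/(\nu-\nu')]$. This proves \eqref{steep}.

Define
\[
F(x)=\sup\{T_0(p)-c\,p^0:\ p\in S,\ x-p\in C\}.
\]
Every $x$ has points of $S$ in its time-like past and future, so $F$ is finite by \eqref{steep}. It is non-decreasing in all directions of $C$, hence locally bounded and measurable, and it equals $T_0-ct$ on $S$. Convolve $F$ with an even, non-negative smooth function of integral one and small support, and add $ct$. The result $T$ is smooth. Since $T_0$ is affine on each tube, $T=T_0$ on the smaller tubes with $\rho$ in place of $2\rho$. Moreover $dT(v)\geqslant cv^0$ for $v\in C$, so $\partial_tT\geqslant c$ and $|\nabla T|\leqslant\nu\,\partial_tT$. The level sets are therefore entire graphs of slope at most $\nu$, and hence space-like Cauchy surfaces.
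\end{proof}

Now fix $D/L>\sinh(\eta/2)$ and take a centered solution for the foliation $t={\rm const}$. For large $L$, the particles stay inside the tubes for $|t|\leqslant4L$ in their own coordinates. During that time, all four transformed histories satisfy \eqref{guid} exactly for a foliation given by the proposition. Since $\kappa$ in \eqref{thresh} can be arbitrarily small, the threshold $D=L\sinh(\eta/2)$ cannot be improved.

\section{Theories in quantum equilibrium}\label{eq}
\subsection{Violation of the relativity principle}
One might hope to do better with another equation of motion, deterministic or stochastic. We therefore consider arbitrary probability distributions over worldlines. Such a distribution is in \emph{quantum equilibrium along a foliation} if on every leaf $t=h({\bf x})$ the crossings have the density
\be
\Psi^\dagger W_1\cdots W_N\Psi,\qquad W_k=1-\bal_k\cdot\nabla h({\bf x}_k),
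\label{born}
\en
with respect to $d^3x_1\cdots d^3x_N$. This is the Born distribution on the leaf. It is normalized and does not depend on the frame \citep{duerr99}. For a product wave function, its marginals are the Born distributions of the factors.

An \emph{equilibrium distribution} for $\Psi$ is any mixture of distributions, each of which is in quantum equilibrium along some foliation. This covers fixed foliations, foliations determined by $\Psi$, and random foliations.

Two distributions for a collection of pairs are called $\delta$-close if, for each pair separately, their marginals can be coupled such that the histories are $\delta$-close with probability at least $1-\delta$.

\begin{theorem}\label{thm2}
There are a wave function $\psi$ of the form \eqref{psi} and a $\delta>0$ such that the following holds for every $D>0$. Consider eleven pairs in a product state, the $j$-th having the wave function $\psi$ displaced by $jD{\bf e}_2$. Let $P$ be any probability distribution over their worldlines. Then there are Poincar\'e transformations $g_1,\dots,g_{11}$, all leaving $x^2$ unchanged, such that applying $g_j$ to the $j$-th pair turns $P$ into a distribution that is not $\delta$-close to any equilibrium distribution for the transformed wave function. If mixtures over foliations are excluded, two pairs suffice.
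\end{theorem}

Consider a theory that allows some distribution for this product state, and whose allowed distributions are all equilibrium distributions. If it satisfied the statistical relativity principle to within $\delta/11$, we could apply the $g_j$ one at a time and contradict the theorem. No independence of the pairs is assumed, nor that they have the same distribution.

The theorem also implies the assertion of \citet{berndl96}, here for free particles. Indeed, if a distribution for one pair agreed with \eqref{born} on all space-like hyperplanes, then the product of eleven copies would be in equilibrium along $t={\rm const}$ after any choice of the $g_j$.

\subsection{Passing ships}
The proof has two ingredients. The first says that a foliation cannot avoid prescribed simultaneity relations in more than one of several rapidly moving subsystems. Let $\Pi$ be the two-plane $t=x^3=0$. It is fixed pointwise by boosts along the 3-axis.

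\begin{lemma}\label{ships}
Let $K_1,\dots,K_n$ be compact subsets of $\Pi$, let $\tau,\eta>0$, and put $u_j=(\cosh j\eta,0,0,\sinh j\eta)$. Suppose that $2\tau\cosh(\eta/2)$ exceeds the diameter of $\bigcup_jK_j$. Then for any foliation and for all $j$ with at most one exception, some leaf has $K_j-\tau u_j$ strictly in its past and $K_j+\tau u_j$ strictly in its future.
\end{lemma}

\begin{proof}
Let $T_j^-$ be the maximum of $T$ on $K_j-\tau u_j$, and $T_j^+$ its minimum on $K_j+\tau u_j$. The required leaf exists if $T_j^-<T_j^+$. For $i\neq j$, the vector $\tau(u_i+u_j)$ is orthogonal to $\Pi$ and has proper length $2\tau\cosh((i-j)\eta/2)\geqslant2\tau\cosh(\eta/2)$. So all of $K_i+\tau u_i$ lies in the time-like future of every point of $K_j-\tau u_j$, which gives $T_j^-<T_i^+$. Two exceptions $i\neq j$ would imply
\[
T_j^+\leqslant T_j^-<T_i^+\leqslant T_i^-<T_j^+ .\qedhere
\]
\end{proof}

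\subsection{A Bell inequality for free particles}
The second ingredient is known. Positions of two free non-relativistic particles, taken at two times each, can violate the inequality of \citet{clauser69} almost maximally \citep{kiukas10}; see also \citet{auberson02}. For completeness, we derive the form that we need.

The sign of $z$ at time $s$ is represented by the operator $A_s=\sgn(z+sp)$, where $p=-\ii\partial_z$. Put
\[
{\mathcal B}=A_0\otimes(A_0+A_1)+A_1\otimes(A_0-A_1).
\]
Then ${\mathcal B}^2=4+\Gamma\otimes\Gamma$ with $\Gamma=\ii[A_0,A_1]$ \citep{landau87}. Since $A_1=\ee^{-\ii z^2/2}\sgn(p)\,\ee^{\ii z^2/2}$, the operator $\Gamma$ is unitarily equivalent to $\ii[\sgn z,\sgn p]$. Up to a phase and a reflection, the block of $\sgn p$ between the two half-lines has the kernel $1/[\pi(z+z')]$ on $L^2(0,\infty)$. This has norm one, because $\pi$ is the best constant in Hilbert's inequality \citep[Ch.~IX]{hardy52}. Hence $\|\Gamma\|=2$ and $\|{\mathcal B}\|=2\sqrt2$.

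So there is a normalized Schwartz function of $z_1,z_2$ with $|\langle{\mathcal B}\rangle|>2.8$. Multiply it by Gaussians in the other coordinates and take this as the initial value of $\phi$. Define
\[
E(s_1,s_2)=\int\sgn(z_1-z_0)\sgn(z_2-z_0)\,|\phi(s_1,{\bf q}_1,s_2,{\bf q}_2)|^2\,d^3q_1d^3q_2 .
\]
By continuity in $z_0$, there is a $z_*\in(0,1]$ such that
\be
|E(0,0)+E(0,1)+E(1,0)-E(1,1)|>2.8\qquad\text{for all }|z_0|\leqslant z_* .
\label{chsh}
\en

\subsection{Proof of Theorem \ref{thm2}}
Put $\gamma=10^{-3}$. Choose $R\geqslant1$ such that $|\phi|^2$ gives weight at least $1-\gamma$ to the set $|{\bf q}_1|,|{\bf q}_2|\leqslant R$, for all $s_1,s_2\in\{0,1\}$. Put
\[
\delta=\gamma z_*/8,\qquad \vartheta=\delta/(2R),\qquad t_*=\vartheta L,\qquad \tau=\delta\ell/4 .
\]
Let $\psi$ be given by \eqref{psi}, with $L$ so large that $\ell R\leqslant L/2$ and that the error $O(\eps)$ in the third step below is at most $\gamma$. None of these choices depends on $D$ or $P$.

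\emph{An event that is too likely.} Consider pair $j$ in its own coordinates. Averaged over $z_0\in[-z_*,z_*]$, each of the four events $|z_k(s)-z_0|\leqslant2\delta$, with $k=1,2$ and $s=0,1$, has $P$-probability at most $2\delta/z_*$. So we can fix $z_0$ such that their union has probability at most $\gamma$.

The four signs $S_k(s)=\sgn(z_k(s)-z_0)$, with $\sgn0=1$, are random variables on one probability space. For them, the combination in \eqref{chsh} is at most 2. Hence there are $s_1,s_2\in\{0,1\}$ for which the mean of $S_1(s_1)S_2(s_2)$ differs from $E(s_1,s_2)$ by more than $0.2$. For a suitable sign $\varsigma$, this says that
\[
P\big(S_1(s_1)S_2(s_2)=\varsigma\big)>b_j+0.1,\qquad b_j=\tfrac12\big[1+\varsigma E(s_1,s_2)\big].
\]
The choices of $z_0,s_1,s_2,\varsigma$ may depend on $j$. Let $Z_j$ be the event that $S_1(s_1)S_2(s_2)=\varsigma$ and that $|z_k(s_k)-z_0|>\delta$ for $k=1,2$. As it is defined in the pair's own coordinates, it is carried along by any transformation of the pair. Every distribution $Q$ that is $\delta$-close to the transformed $P$ therefore satisfies
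\be
Q(Z_j)\geqslant b_j+0.1-\gamma-\delta\geqslant b_j+0.1-2\gamma .
\label{lower}
\en

\emph{The transformations.} In the own coordinates of pair $j$, consider the space-like two-plane
\be
x^3=\ell z_0,\qquad t=t_*\Big[\frac{s_1+s_2}2+(s_2-s_1)\frac{x^1}L\Big].
\label{plane}
\en
Its slope is at most $\vartheta$, and it has $t=t_*s_k$ where $x^1=r_k^1$. Let $\tilde K_j$ be its part with $|x^1|,|x^2|\leqslant L$. A boost along the 1-axis with speed at most $\vartheta$, together with a translation in $t$ and $x^3$, maps this plane to $\Pi$. Let $g_j$ be that map, followed by the boost along the 3-axis with rapidity $j\eta$. The images $K_j\subset\Pi$ of the sets $\tilde K_j$, including the displacements $jD{\bf e}_2$, do not depend on $\eta$. Take $\eta$ so large that Lemma \ref{ships} applies.

\emph{The bound from equilibrium.} Let $Q$ be in equilibrium along a foliation, for the transformed wave function. Let $j$ not be the exceptional index of Lemma \ref{ships}, and write the leaf provided by the lemma as $t=h({\bf x})$ in the own coordinates of pair $j$. In these coordinates $u_j$ has speed at most $\vartheta<1/2$, so $u_j^0+|{\bf u}_j|\leqslant2$. Since $|\nabla h|\leqslant1$, it follows that $|h({\bf x})-t|\leqslant2\tau$ for all $(t,{\bf x})\in\tilde K_j$.

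Take a point of the leaf with $|{\bf q}_k|\leqslant R$, and compare it with the point of $\tilde K_j$ that has the same $x^1$ and $x^2$. This gives
\be
|h-t_*s_k|\leqslant\ell|z_k-z_0|+2\tau+\vartheta\ell R=\ell\big(|z_k-z_0|+\delta\big).
\label{time}
\en
Suppose that worldline $k$ crosses the leaf at this point, and that $z_k-z_0$ and $z_k(s_k)-z_0$ do not have the same strict sign. As its speed is at most one,
\[
\ell\big(|z_k-z_0|+|z_k(s_k)-z_0|\big)\leqslant|h-t_*s_k| ,
\]
so that $|z_k(s_k)-z_0|\leqslant\delta$ by \eqref{time}. Consequently, $Z_j$ excludes the event that the pair crosses the leaf in the set
\[
Y_j=\big\{|{\bf q}_1|,|{\bf q}_2|\leqslant R,\ \ \varsigma(z_1-z_0)(z_2-z_0)\leqslant0\big\}.
\]
On $Y_j$, the scaled times of the leaf differ from $s_1,s_2$ by at most $\eps(R+2)$, again by \eqref{time}. So by \eqref{dens}, the Born probability of $Y_j$ is at least $1-b_j-\gamma-O(\eps)$, uniformly in the leaf and in $z_0$. Hence
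\be
Q(Z_j)\leqslant b_j+2\gamma .
\label{upper}
\en

\emph{Contradiction.} With two pairs and a single foliation, \eqref{upper} holds for at least one of the pairs, which contradicts \eqref{lower}. With eleven pairs, the exceptional index has $Q(Z_j)-b_j\leqslant1$, so
\[
\sum_{j=1}^{11}\big[Q(Z_j)-b_j\big]\leqslant1+22\gamma=1.022 .
\]
This inequality is linear in $Q$, and the $Z_j$ and $b_j$ do not depend on the foliation. It therefore holds for all mixtures. But by \eqref{lower} the sum is at least $11(0.1-2\gamma)=1.078$. \qed

\section{Conclusion}\label{con}
A foliation is incompatible with the relativity principle for isolated subsystems, whether it enters through the Bohmian guidance equation or only through quantum equilibrium. Table \ref{tab} compares the resulting verdicts with the earlier ones.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l c c c c c c|}
\hline
Model & (i) & (ii) & (iii) & (iv) & \shortstack{\strut other laws for\\ the foliation} & \shortstack{\strut other equilibrium\\ dynamics}\\
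\hline\hline
\citet{struyve24} & \ding{55} & \checkmark & \checkmark & \ding{55} & -- & --\\
\hline
This paper & \ding{55} & \ding{55} & \ding{55} & \ding{55} & \ding{55} & \ding{55}\\
\hline
\end{tabular}
\end{center}
\caption{Whether the relativity principle holds (\checkmark) or fails (\ding{55}) for theories with a foliation. A dash means that the case was not assessed. The last column concerns the statistical version of the principle.}
\label{tab}
\end{table}

This removes the puzzle that model (i) could apparently be made substantively Lorentz invariant just by admitting more foliations. It also shows that a better choice of the map from wave functions to foliations cannot rescue model (iv). The other positive verdicts of \citet{struyve24} are unaffected. Models (v) and (vi) do not require the surfaces of different subsystems to fit together, while the rGRWf theory \citep{tumulka06} and the Sm theory \citep{allori11} have no worldlines. Among the theories he considers, the principle now fails for exactly those that have a foliation.

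The results have definite limits. They concern the worldlines and their distribution, and do not imply that a foliation can be detected in quantum equilibrium. They have been proved for free particles without exchange symmetry, which is the setting in which the question was posed. They also rely on the principle being required for all boosts of an isolated subsystem. One could weaken it by counting a subsystem as isolated only when its distance to the environment is large compared to $L\sinh(\eta/2)$, and Proposition \ref{prop1} shows that the local transformation of the foliation then succeeds for the systems considered there. But the admissible speed of Galileo's ship would then depend on its distance to a shore with which it neither interacts nor is entangled. No such qualification is needed in non-relativistic Bohmian mechanics, in rGRWf or in Sm.

A particle theory that satisfies the unqualified principle is not ruled out. By Theorem \ref{thm2}, however, it would have to account for the quantum predictions without the Born distribution holding along any foliation.

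\end{document}
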